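# Fermionization without Unbinding of a Few-Body Bose System Immersed into a Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study $N$ repulsive bosons immersed into a one-dimensional Bose-Einstein condensate. Keller, Fogarty and Busch [arXiv:2302.01743] reported that for $N=2$ and $3$ this system enters a self-pinned state through a first-order transition at a finite intraspecies repulsion $g$. We prove that, in the same model and for every $N\ge2$, the unconfined ground state energy lies strictly below that of the self-pinned state at all finite $g$. In the Thomas-Fermi regime we determine the fermionization law exactly. For large $\lambda=gg_c/g_m^2$ the atoms form a bound chain whose bond length is asymptotically $(\lambda+7)/4$ and whose bond energy is asymptotically $16e^{-(\lambda+7)/2}/(\lambda+1)$, in soliton units. A finite healing length binds the atoms even in the Tonks-Girardeau limit. We also show that the line $g_m^2=g_cg$ does become an exact phase boundary of the Thomas-Fermi model as $N\to\infty$, where it separates collapse from extensive bound matter.**

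## 1 Introduction

Cold atoms in one dimension are a natural setting for quantum phase transitions, because strong correlations make them sensitive to very weak potentials. The best-known example is the pinning of a repulsive Bose gas by a shallow commensurate lattice [1,2]. Keller, Fogarty and Busch found that a Bose-Einstein condensate (BEC) can take the place of the lattice: each atom of an immersed Tonks-Girardeau (TG) gas digs its own well in the background [3].

The same authors then considered finite intraspecies repulsion $g$ [4]. Their simulations of two and three atoms in a box indicated a first-order transition from a cohesive state to a self-pinned state whose energy does not depend on $g$. A product ansatz gave the transition line $g_m^2=g_cg$, where $g_m$ and $g_c$ are the interspecies and condensate couplings. They expected this line to become exact for large $N$. Later numerical work has treated soliton trains [5] and lattice-assisted dimers [6] in the TG limit.

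That limit is also understood rigorously when the BEC is described in the Thomas-Fermi approximation. The energy of $N$ atoms is then exactly $N$ times that of one, and there is no bound state for $N\ge2$ [7,8]. This case is marginal, since fermions do bind when the power of the nonlinearity is lowered by any amount [9]. Our treatment of well separated atoms follows the strategy of Refs. [8,9], which is to evaluate their exponentially small interaction.

At finite repulsion, the two-body problem is the continuum version of the adiabatic Holstein-Hubbard bipolaron, which has been studied variationally and numerically [10–12]. The idea that exchange holds two polarons together beyond the product-state threshold comes from that literature. For three-dimensional polarons with Coulomb repulsion, binding is known to end at a finite coupling [13], and to do so abruptly [14]. To our knowledge, the one-dimensional contact problem has not been settled rigorously at finite $g$, and its strong-repulsion law has not been found.

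In this work we do both, for every $N$. Section 2 introduces the model. In Section 3 we derive the exact asymptotic binding energy and the shape of the ground state, which rules out the transition to the self-pinned state. In Section 4 we include the healing length of the BEC and the box potential, and we identify the meaning of the line $g_m^2=g_cg$. We conclude in Section 5.

## 2 Model

The immersed atoms have a normalized symmetric wave function $\Phi$ with density $\rho_\Phi$, where $\int\rho_\Phi=N$. The condensate wave function $\psi$ has background density $n_c=\tilde\mu/g_c$, with $g_c>0$ and $g_m\neq0$. After subtracting the background as in Ref. [4], the energy is

$$
\Big\langle\Phi\Big|-\frac{\hbar^2}{2m}\sum_k\partial_k^2+g\sum_{k<l}\delta(x_k-x_l)\Big|\Phi\Big\rangle+\int\Big[\frac{\hbar^2}{2m}|\psi'|^2+\frac{g_c}{2}(|\psi|^2-n_c)^2+g_m(|\psi|^2-n_c)\rho_\Phi\Big]dx .
$$

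Taking absolute values does not raise the energy, so we work with real functions and $\psi\ge0$. We measure lengths in units of $1/a_0$ and energies in units of $\hbar^2a_0^2/2m$, where $a_0=mg_m^2/(2g_c\hbar^2)$. We define

$$
\lambda=\frac{gg_c}{g_m^2},\qquad \xi^2=\frac{\hbar^2a_0^2}{4m\tilde\mu},\qquad \sigma=\frac{2\xi^2g_c}{g_m}.
$$

Here $\xi$ is a scaled healing length. It is related to the deformation parameter of Ref. [4] by $\xi^2=5\epsilon/24$.

We restrict $\Phi$ to the sector $\Omega=\{x_1<\dots<x_N\}$ and normalize it there. The boundary $\Gamma$ of $\Omega$ consists of the faces $\Gamma_j$ on which $x_j=x_{j+1}$, each with the measure $\prod_{k\ne j+1}dx_k$. Norms are $L^2$ norms unless indicated. With $\psi=\sqrt{n_c}\,(1-\sigma z/2)$ and $V=z-\sigma z^2/4$, the energy becomes

$$
Q_V(\Phi)+\frac18\int\big(V^2+\xi^2z'^2\big),\qquad Q_V(\Phi)=\|\nabla\Phi\|^2+2\lambda\|\Phi\|_\Gamma^2-\int V\rho_\Phi . \tag{1}
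$$

For $\lambda=\infty$, $\Phi$ must vanish on $\Gamma$.

We denote the infimum of Eq. (1) by $E_N(\lambda)$. It is nondecreasing in $\lambda$, and placing clusters far apart gives $E_{N+N'}\le E_N+E_{N'}$. The self-pinned state of isolated atoms has the energy $E_{\rm pin}=NE_1$.

In the Thomas-Fermi limit $\xi=\sigma=0$ we have

$$
E_N(\lambda)=\inf_{V\in L^2}F_\lambda(V),\qquad F_\lambda(V)=e_\lambda(V)+\tfrac18\|V\|^2, \tag{2}
$$

where $e_\lambda(V)$ is the bottom of the spectrum of the operator $H_\lambda$ defined by $Q_V$. For a given $\Phi$ the best potential is $V=4\rho_\Phi$, which produces the attraction $-2\int\rho_\Phi^2$.

We use three standard facts.

1. The inequality $\int u^4\le3^{-1/2}\|u\|^3\|u'\|$ is sharp, with equality only for sech profiles [15]. Hence $E_1=-1/3$ at $\xi=0$. Up to translation and sign, the minimizer is $\phi=2^{-1/2}\operatorname{sech}x$, with potential $U=4\phi^2$.
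2. The negative eigenvalues $-\kappa_j^2$ of $h=-\partial_x^2-V$ obey $\sum_j\kappa_j^3\le\frac3{16}\|V\|^2$ [16].
3. $H_\infty$ is equivalent to $N$ free fermions with one-body Hamiltonian $h$ [17].

Let $H=\sum_kh(x_k)$ denote the differential expression, and let $D=\partial_{j+1}-\partial_j$ on $\Gamma_j$. Green's formula then reads

$$
Q_V(\Psi,\chi)=\langle H\Psi,\chi\rangle+\langle2\lambda\Psi-D\Psi,\chi\rangle_\Gamma . \tag{3}
$$

Finally, the mixed density $\rho_{\Psi,\chi}(x)=\sum_k\int_\Omega\delta(x-x_k)\Psi\chi$ is bounded in modulus by $\sqrt{\rho_\Psi\rho_\chi}$. The one-dimensional Sobolev inequality therefore gives

$$
\|\rho_{\Psi,\chi}\|\le C\|\Psi\|_{H^1}\|\chi\|. \tag{4}
$$

## 3 Fermionization process

In this section $\xi=0$ and $N\ge2$ is fixed. Constants may depend on $N$, but not on $\lambda$ or on the positions of the atoms.

**Main result.** *As $\lambda\to\infty$,*

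$$
\boxed{E_N(\lambda)=-\frac N3-(N-1)\,b\,\big[1+O(\lambda^{-1/2})\big],\qquad b=\frac{16}{\lambda+1}\,e^{-(\lambda+7)/2}.} \tag{5}
$$

*For all sufficiently large finite $\lambda$ a ground state exists. Every ground state has the density $\sum_j\phi(x-X_j)^2+O(\sqrt b)$ in $L^2$, with*

$$
X_{j+1}-X_j=d_*+O(\lambda^{-1/4}),\qquad d_*=\frac{\lambda+7}{4}. \tag{6}
$$

*Since $E_N$ is nondecreasing, $E_N(\lambda)<E_{\rm pin}$ for every $0\le\lambda<\infty$.*

We first show that every potential of low energy is close to a train of solitons. We then compute the energy of such a train and optimize its spacing. For positions $X_1<\dots<X_N$ we write

$$
\phi_j=\phi(\cdot-X_j),\quad U_j=4\phi_j^2,\quad V_X=\sum_jU_j,\quad d_j=X_{j+1}-X_j,\quad d=\min_jd_j .
$$

**Approach to the hard-core limit.** Let $V$ range over a bounded subset of $L^2$. Let $Q^0$ be the form $Q_V$ at $\lambda=0$, shifted by a constant $\omega$ so that $Q^0\ge1$.

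For $f\in L^2(\Omega)$ put $u=(H_\infty+\omega)^{-1}f$. Its antisymmetric extension has $H^2(\mathbb R^N)$ norm at most $C\|f\|$, so $\|Du\|_\Gamma\le C\|f\|$. Equation (3) gives $\langle f,\chi\rangle=Q^0(u,\chi)+\langle Du,\chi\rangle_\Gamma$ for all $\chi\in H^1(\Omega)$. Completing two squares, we obtain

$$
2\langle f,\chi\rangle-Q^0(\chi)-2\lambda\|\chi\|_\Gamma^2\le\langle f,u\rangle+\frac{\|Du\|_\Gamma^2}{2\lambda}.
$$

The supremum of the left side over $\chi$ is $\langle f,(H_\lambda+\omega)^{-1}f\rangle$. Therefore

$$
0\le(H_\lambda+\omega)^{-1}-(H_\infty+\omega)^{-1}\le C/\lambda . \tag{7}
$$

In particular, the lowest two min-max levels of $H_\lambda$ differ from the free-fermion levels by $O(1/\lambda)$.

**Low-energy potentials are soliton trains.** Suppose that $\lambda_n\to\infty$ and $F_{\lambda_n}(V_n)\le-N/3$. The $V_n$ are bounded in $L^2$, because $e_\lambda(V)\ge-N\kappa_1^2\ge-C\|V\|^{4/3}$. Setting $\kappa_j=0$ for missing eigenvalues, we have the identity

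$$
F_\infty(V)+\frac N3=\frac13\sum_{j\le N}(\kappa_j-1)^2(2\kappa_j+1)+\Big[\frac18\|V\|^2-\frac23\sum_{j\le N}\kappa_j^3\Big].
$$

The bracket is nonnegative by fact 2. This is the reason for the absence of binding at $\lambda=\infty$ [8]. By Eq. (7), our sequence must satisfy $\kappa_j\to1$ for $j\le N$ and $\|V_n\|^2\to16N/3$.

Take a normalized $u_n$ in the span of the lowest $N$ orbitals. It is bounded in $H^1$ and satisfies $(h_n+1)u_n\to0$. Hence $1-o(1)\le\int V_nu_n^2\le\|V_n\|\|u_n\|_\infty$. Center the coordinates at a maximum of $|u_n|$ and pass to a subsequence. The weak limit $V^{(1)}$ of $V_n$ then has the eigenvalue $-1$, and the nonzero limit of $u_n$ is its eigenfunction.

If fewer than $N$ centers have been found, choose a new $u_n$ in the same span, orthogonal to the translated limiting eigenfunctions. Eigenvalues in one dimension are simple, so this $u_n$ tends to zero near each earlier center. Its maximum supplies a new center, whose distance from the others diverges. In this way we obtain $N$ profiles $V^{(i)}$, and the sum of their translates satisfies

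$$
\Big\|V_n-\sum_iV^{(i)}(\cdot-X_i^n)\Big\|^2=\frac{16N}{3}-\sum_i\|V^{(i)}\|^2+o(1).
$$

If $u$ is the normalized eigenfunction of a profile, then

$$
-1+\tfrac18\|V^{(i)}\|^2=\int(u'^2-2u^4)+\tfrac18\|V^{(i)}-4u^2\|^2\ge-\tfrac13 .
$$

Thus $\|V^{(i)}\|^2\ge16/3$, with equality only for translates of $U$. All profiles must attain equality, and the remainder tends to zero.

We conclude that every $V$ with $F_\lambda(V)\le-N/3$ has the form

$$
V=V_X+\eta,\qquad d\to\infty,\quad\|\eta\|\to0\quad\text{uniformly as }\lambda\to\infty. \tag{8}
$$

Choosing $X$ to minimize $\|\eta\|$ locally, we may also assume that $\eta\perp U_j'$ for all $j$.

**Stiffness of the train.** The operator $-\partial_x^2-U$ has the single negative eigenvalue $-1$. Localizing into the wells shows that, for large $d$ and small $\|\eta\|$, $h$ has $N$ eigenvalues near $-1$ and the rest of its spectrum is nearly nonnegative. By Eq. (7), for large $\lambda$ the operator $H_\lambda$ has a simple ground state near $-N$ and no other spectrum below $-N+1/2$. Equation (4) and analytic perturbation theory [18] then bound the third derivatives of $F_\lambda$ uniformly on a ball of fixed radius around $V_X$.

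For one atom, call the functional (2) $F^{(1)}$. Its quadratic term at $U$ is

$$
\mathcal K(\eta)=\tfrac18\|\eta\|^2-\langle\phi\eta,G\phi\eta\rangle\ge0,
$$

where $G$ inverts $-\partial_x^2-U+1$ on $\phi^\perp$. Its kernel follows from the usual nondegeneracy argument [19]. A null vector has the form $\eta=8\phi\chi$, with $\chi\perp\phi$ and $L_+\chi\propto\phi$, where $L_+=-\partial_x^2+1-12\phi^2$. Now

$$
\ker L_+=\mathbb R\phi',\qquad L_+(\phi+x\phi')=-2\phi,\qquad\langle\phi,\phi+x\phi'\rangle=\tfrac12 .
$$

Hence $\chi\propto\phi'$ and $\eta\propto U'$. Since $\phi G\phi$ is compact, there is $c_0>0$ with $\mathcal K(\eta)\ge c_0\|\eta\|^2$ for $\eta\perp U'$.

To transfer this to the train, let $\eta_j$ be the restriction of $\eta$ to the points nearest to $X_j$. For small $\|\eta\|$, the integral equation for the ground state of $-\partial_x^2-U_j-\eta_j$ bounds it by $Ce^{-|x-X_j|/2}$. These $N$ functions are therefore asymptotically orthonormal approximate eigenfunctions of $h$. Together with Eq. (7), this gives

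$$
F_\lambda(V_X+\eta)=\sum_jF^{(1)}(U_j+\eta_j)+o(1)
$$

uniformly on a fixed small ball, as $d,\lambda\to\infty$.

Take second differences of this relation with a fixed small step $t$. The quadratic terms of the two sides then agree up to $[O(t)+o(1)]\|\eta\|^2$. Moreover, $\eta\perp U_j'$ implies $\langle\eta_j,U_j'\rangle=o(1)\|\eta\|$. The quadratic term of $F_\lambda$ is thus at least $c_0\|\eta\|^2/2$.

The linear term is $\langle V_X/4-\rho_X,\eta\rangle$, where $\rho_X$ is the density of the ground state $\Phi_X$ in the potential $V_X$. For the potentials (8) we conclude that, with some $c>0$,

$$
F_\lambda(V_X+\eta)\ge F_\lambda(V_X)-C\|\rho_X-V_X/4\|^2+c\|\eta\|^2 . \tag{9}
$$

**Energy of the train.** Put $s_j=e^{-d_j}$, $s_0=s_N=0$ and $s=e^{-d}$. We claim that, whenever $d$ and $\lambda$ are both sufficiently large,

$$
F_\lambda(V_X)=-\frac N3+\sum_{j=1}^{N-1}f(d_j)+O(R),\qquad\|\rho_X-V_X/4\|^2=O(R), \tag{10}
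$$

where

$$
f(d)=8e^{-2d}\Big[1-\frac{4(d-1)}{\lambda+1}\Big],\qquad R=\sqrt d\,s^2\big(\lambda^{-2}+s^{1/2}\big).
$$

The first term of $f$ is the repulsion of hard-core atoms. The second is an exchange attraction, which carries an extra factor of the distance. We prove Eq. (10) by constructing an accurate approximation to $\Phi_X$ in four steps.

*(i) Hard-core part.* Write $y_j=x-X_j$ and $\theta_j=\tanh y_j$. Direct integration gives

$$
\langle\phi_j,\phi_{j+1}\rangle=\frac{d_j}{\sinh d_j},\qquad J_j=\int\phi_j^2\phi_{j+1}^2=\frac{d_j\cosh d_j-\sinh d_j}{\sinh^3d_j}=4(d_j-1)s_j^2+O(ds^4).
$$

Expanding the tails of $\phi_j$ gives, in $L^2$,

$$
U_{j+1}\phi_j=4s_j(1-\theta_{j+1})\phi_{j+1}+O(s^2),\qquad U_{j-1}\phi_j=4s_{j-1}(1+\theta_{j-1})\phi_{j-1}+O(s^2).
$$

More distant wells contribute $O(s^2)$. We define the orbitals

$$
v_j=\phi_j-2s_jy_{j+1}\phi_{j+1}+2s_{j-1}y_{j-1}\phi_{j-1}.
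$$

Because $(-\partial_x^2-U_j+1)y_j\phi_j=2\theta_j\phi_j$, they satisfy

$$
(h+1)v_j=-4s_jv_{j+1}-4s_{j-1}v_{j-1}+r_j,\qquad\|r_j\|=O(ds^2).
$$

Their Gram matrix is $1+O(ds)$.

Let $\Psi_0=\det[v_j(x_k)]$ on $\Omega$, and abbreviate $\tilde Q=Q_{V_X}+N$. In $(H+N)\Psi_0$ the terms containing $v_{j\pm1}$ are determinants with a repeated orbital, so they vanish. Hence

$$
\|(H+N)\Psi_0\|=O(ds^2),\qquad\tilde Q(\Psi_0)=\sum_j\langle\phi_j,r_j\rangle+O(d^2s^3).
$$

By the definition of $r_j$,

$$
\langle\phi_j,r_j\rangle=-\sum_{k\ne j}\langle U_k\phi_j,v_j\rangle+4s_j\langle\phi_j,v_{j+1}\rangle+4s_{j-1}\langle\phi_j,v_{j-1}\rangle .
$$

Using $\int y\tanh y\,\phi(y)^2dy=1/2$, each end of bond $j$ contributes $-4J_j-4s_j^2+8d_js_j^2$, up to $O(d^2s^3)$. Since $\frac18\|V_X\|^2=\frac{2N}3+4\sum_jJ_j+O(ds^4)$, we find

$$
\tilde Q(\Psi_0)+\tfrac18\|V_X\|^2=\frac{2N}{3}+8\sum_js_j^2+O(d^2s^3). \tag{11}
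$$

All terms of order $d_js_j^2$ have cancelled.

*(ii) Boundary derivative.* Expand $\Psi_0$ into products whose $k$th factor is $\phi_{\pi(k)}$ or $y_{\pi(k)}\phi_{\pi(k)}$. Each product and its gradient are bounded by $Ce^{-0.9\Lambda_\pi}$, where

$$
\Lambda_\pi=\sum_k|x_k-X_{\pi(k)}|=\int\#\{k:\ p\text{ lies between }x_k\text{ and }X_{\pi(k)}\}\,dp .
$$

On a part of $\Omega$ or of a contact hyperplane where $\Lambda_\pi\ge nd$, their norms are therefore $O(s^{3n/4})$.

For a product without corrections, $\pi$ is a permutation. At a point of $\overline\Omega$, the gap $(X_a,X_{a+1})$ contributes at least $d$ to the integral unless $\pi$ preserves $\{1,\dots,a\}$ and $x_a<x_{a+1}$. This has two consequences:

- On $\Omega$ we have $\Lambda_\pi\ge d$ unless $\pi$ is the identity. Thus $\Psi_0=\Pi+O(s^{3/4})$ in $H^1$, where $\Pi=\prod_k\phi_k(x_k)$.
- On $\Gamma_j$ we have $\Lambda_\pi\ge2d$ unless $\pi$ is the identity or the transposition of $j$ and $j+1$.

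The same counting gives $\Lambda_{\rm id}\ge2d$ on the part of the hyperplane $x_j=x_{j+1}$ outside $\Gamma_j$. Hence $\|\Pi\|_{\Gamma_j}^2=J_j+O(s^3)$.

A product with one correction has a prefactor $O(s)$, and its map $\pi$ takes one value twice and omits a neighboring value. It has $\Lambda_\pi\ge d$ on $\Gamma_j$ unless $\pi(j)=\pi(j+1)\in\{j,j+1\}$ and $\pi(k)=k$ for the other indices. Products with more corrections are $O(s^2)$.

Collecting the surviving terms, and writing $\tau_j=\theta_j-\theta_{j+1}$, we obtain in $L^2(\Gamma_j)$

$$
D\Psi_0=2\big[\tau_j\phi_j\phi_{j+1}+2s_j(\phi_j^2+\phi_{j+1}^2)\big](x_j)\prod_{k\ne j,j+1}\phi_k(x_k)+O(s^{3/2})=4\Pi+O(s^{3/2}). \tag{12}
$$

The last step uses the elementary identity

$$
(2\coth d_j-\tau_j)\,\phi_j\phi_{j+1}=\frac{\phi_j^2+\phi_{j+1}^2}{\sinh d_j}. \tag{13}
$$

*(iii) Finite repulsion.* Let $\Pi_j$ be $\Pi$ with $x_j$ and $x_{j+1}$ exchanged, and set

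$$
\Psi=\Psi_0+\zeta,\qquad\zeta=\frac{2}{\lambda+1}\sum_{j=1}^{N-1}\Pi_j .
$$

Each $\Pi_j$ then appears in $\Psi$ with the coefficient $(1-\lambda)/(1+\lambda)$. This is the Lieb-Liniger scattering amplitude [20] at imaginary momentum.

From $\iint_{x<x'}\phi_{j+1}(x)^2\phi_j(x')^2=O(ds^2)$ and $|\phi'|\le\phi$ we get $\|\zeta\|_{H^1}=O(\sqrt d\,s/\lambda)$. From $\|U_k\phi_l\|=O(s)$ for $k\ne l$ we get $\|(H+N)\zeta\|=O(s/\lambda)$.

On $\Gamma_j$ we have $\Pi_j=\Pi$ and $D\Pi_j=-\tau_j\Pi$, while the other $\Pi_i$ and their derivatives are $O(s^{3/2})$. Equations (12) and (13) therefore give

$$
2\lambda\Psi-D\Psi=\frac{2(\tau_j-2)}{\lambda+1}\Pi+O(s^{3/2})=O(\varrho),\qquad\varrho=\frac s\lambda+s^{3/2}.
$$

By Eq. (3), $\Psi$ is an approximate eigenfunction:

$$
|\tilde Q(\Psi,\chi)|\le C\varrho\|\chi\|_{H^1}\quad\text{for all }\chi\in H^1(\Omega). \tag{14}
$$

Its energy is $\tilde Q(\Psi)=\tilde Q(\Psi_0)+\tilde Q(\Psi_0,\zeta)+\tilde Q(\Psi,\zeta)$. The last term is $O(R)$ by Eq. (14). By Eqs. (3) and (12), the middle term is

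$$
\tilde Q(\Psi_0,\zeta)=-\langle D\Psi_0,\zeta\rangle_\Gamma+O(R)=-\frac{8}{\lambda+1}\sum_jJ_j+O(R). \tag{15}
$$

*(iv) Comparison with the true ground state.* The Slater formula gives $\rho_{\Psi_0}=\sum_j\phi_j^2+O(s^{3/2})$ in $L^2$. The mixed density $\rho_{\Pi,\Pi_j}$ is also $O(s^{3/2})$, because $\Pi\,\Pi_j$ contains two factors $\phi_j\phi_{j+1}$. By Eq. (4), so are $\rho_{\Psi_0-\Pi,\zeta}$ and $\rho_\zeta$. Thus $\rho_\Psi=V_X/4+O(s^{3/2})$, and in the same way $\|\Psi\|^2=1+O(s^{3/2})$.

Write $\Psi=a\Phi_X+\chi$ with $\chi\perp\Phi_X$. The spectral gap gives

$$
c\|\chi\|_{H^1}^2\le\tilde Q(\chi)=\tilde Q(\Psi,\chi),
$$

so Eq. (14) implies $\|\chi\|_{H^1}=O(\varrho)$ and $\tilde Q(\chi)=O(\varrho^2)$. It follows that

$$
a^2=1+O(s^{3/2}),\qquad a^2\,[e_\lambda(V_X)+N]=\tilde Q(\Psi)+O(\varrho^2),\qquad\|\rho_X-V_X/4\|=O(\varrho).
$$

Since $\varrho^2=O(R)$, Eqs. (11) and (15) now prove Eq. (10).

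**Optimal spacing.** The pair potential can be written as

$$
f(d_*+y)=-b\,(1+2y)e^{-2y}.
$$

It has a unique, nondegenerate minimum $-b$ at $y=0$. Choosing all $d_j=d_*$ gives $R=O(b\lambda^{-1/2})$, which proves the upper bound in Eq. (5).

For the lower bound we need only consider potentials with $F_\lambda(V)\le-N/3$. Equations (8)–(10) give

$$
F_\lambda(V)+\frac N3\ge\sum_jf(d_j)-CR+c\|\eta\|^2 . \tag{16}
$$

There are three cases for the shortest bond $d$.

- If $d\le\lambda/5$, then $f(d)\ge s^2$ and $R=o(s^2)$.
- If $\lambda/5\le d\le d_*-1$, then $f(d)\ge16s^2/(\lambda+1)$ and $R=O(s^2\lambda^{-3/2})$.
- If $d\ge d_*-1$, then $R=O(b\lambda^{-1/2})$.

In the first two cases the shortest bond absorbs the error, and the right side of Eq. (16) is at least $-(N-2)b$. Such potentials lie above our upper bound. In the third case Eq. (16) gives the lower bound in Eq. (5).

Comparing the two bounds, every sufficiently good minimizing potential satisfies

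$$
\sum_j\,[f(d_j)+b]+c\|\eta\|^2=O(b\lambda^{-1/2}).
$$

This yields Eq. (6). It also yields the stated density, because $V=4\rho_\Phi$ at a minimizer.

To prove existence, fix a large $\lambda$ and translate a minimizing sequence $V_n$ so that $X_1=0$. All its centers then stay bounded. Its ground states are bounded in $H^1$ and close to $\Pi$, so a subsequence has a nonzero weak limit. By local compactness, this limit is an eigenfunction for the weak limit $V$ of the $V_n$, with eigenvalue $\lim e_\lambda(V_n)$. Hence $F_\lambda(V)\le\lim F_\lambda(V_n)$, and the infimum is attained. This completes the proof of the main result.

The ground state equals $\Pi+O(s^{3/4})$ on $\Omega$. So does the permanent of the orthonormalized $\phi_j$, whose coherence (largest natural occupation divided by $N$) is exactly $1/N$. The bound chain therefore has coherence $1/N+O(e^{-3\lambda/16})$. A coherence indistinguishable from $1/N$ is thus no evidence of unbinding.

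## 4 Phase diagram

We now show that neither the healing length nor the box restores the transition, and then turn to large $N$.

**Finite healing length.** *For every $\xi>0$ and either sign of $g_m$, we have $\Delta=2E_1-E_2(\infty)>0$. Consequently,*

$$
E_N(\lambda)\le E_{\rm pin}-\lfloor N/2\rfloor\Delta\qquad\text{for all }N\ge2,\quad0\le\lambda\le\infty. \tag{17}
$$

The second statement follows from the first by monotonicity and subadditivity. To prove the first, we need the one-atom minimizer $(\varphi,z)$ of Eq. (1).

A broad sech profile with $z=4\varphi^2$ shows that $E_1<0$. Minimizing sequences are bounded in $H^1$, by fact 1 and $|V|\ge|z|/2$. By rearrangement, they can be taken nonnegative and symmetric decreasing. The term $\int V\varphi^2$ then converges along a subsequence. No norm can be lost in the limit, since normalizing $\varphi$ would lower the energy further. A minimizer therefore exists.

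The energy is unchanged under $\psi\to|\psi|$, so the constraint $\psi\ge0$ does not affect the Euler-Lagrange equations,

$$
-\varphi''-V\varphi=-\kappa^2\varphi,\qquad-\xi^2z''+\Big(1-\frac{\sigma z}{2}\Big)\Big(1-\frac{\sigma z}{4}\Big)z=4\Big(1-\frac{\sigma z}{2}\Big)\varphi^2 . \tag{18}
$$

The second equation is a homogeneous linear equation for $\psi\ge0$, with a bounded coefficient. Hence $\psi$ has no zero, and $\sup\sigma V<1$.

We next show that $\kappa\le1$. The gradient term in Eq. (1) equals $\frac{\xi^2}{8}\int V'^2/(1-\sigma V)$. Under $V\to t^2V(t\,\cdot)$ the eigenvalue is multiplied by $t^2$. Stationarity at $t=1$ and fact 2 give

$$
2\kappa^2=\frac38\int V^2+\frac{\xi^2}{8}\int\frac{(5-3\sigma V)V'^2}{(1-\sigma V)^2}\ge2\kappa^3 . \tag{19}
$$

By the comparison principle, $\varphi$ and $z$ decay exponentially. The integral equation for $\varphi$ then gives

$$
\varphi\sim Ae^{-\kappa|x|},\qquad2\kappa A=\int V\varphi\,e^{\kappa x}dx>0 .
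$$

The coefficient of $z$ in Eq. (18) is positive and tends to $1$ exponentially. Its Green function is thus bounded above and below by multiples of $e^{-|x-x'|/\xi}$. It follows that $z$ is bounded above and below by multiples of the convolution $e^{-|\cdot|/\xi}*e^{-2\kappa|\cdot|}$.

Now place copies $\varphi_\pm,z_\pm,V_\pm$ at $\pm d/2$, and use the Slater determinant of $\varphi_\pm$ as a TG trial state. In an even potential $\tilde V$, the energy of the two atoms is

$$
-2\kappa^2+\frac{2(SK-I)}{1-S^2},\qquad I=\int(\tilde V-V_+)\varphi_+^2,\quad K=\int(\tilde V-V_+)\varphi_+\varphi_- ,
$$

where $S=\langle\varphi_+,\varphi_-\rangle\sim A^2de^{-\kappa d}$. The choice of condensate profile depends on which tail is longer.

*Case $2\kappa\xi\ge1$.* Here $z(x)\ge c\,xe^{-2\kappa x}$ for large $x$. Choose $\tilde z=\max(z_+,z_-)$, so that $0\le\tilde V-V_+\le V_-$. Then $I\ge0$ and $K=O(e^{-\kappa d})$, so the energy of the atoms exceeds $-2\kappa^2$ by at most $O(de^{-2\kappa d})$. Removing the two inner tails lowers the condensate energy by

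$$
\frac14\int_{d/2}^\infty(V^2+\xi^2z'^2)\ge c'd^2e^{-2\kappa d}.
$$

This gain dominates for large $d$.

*Case $2\kappa\xi<1$.* Here $z=O(e^{-2\kappa|x|})$. Equation (18) becomes $-\xi^2z''+z=4\varphi^2+O(e^{-4\kappa|x|})$, and hence

$$
z\sim Be^{-2\kappa|x|},\qquad B=\frac{4A^2}{1-4\kappa^2\xi^2}.
$$

Choose $\tilde z=z_++z_-$, which is admissible for large $d$ and gives $\tilde V=V_++V_--\frac\sigma2z_+z_-$. Then

$$
I=\int\varphi_+^2z_-+O(e^{-2\kappa d})\sim A^2Bde^{-2\kappa d},\qquad K\sim2\kappa A^2e^{-\kappa d}.
$$

The condensate energy exceeds that of two isolated atoms by

$$
\frac14\int(z_+z_-+\xi^2z_+'z_-')+O(e^{-2\kappa d})=I+O(e^{-2\kappa d}).
$$

The total trial energy is therefore

$$
2E_1-4A^4\Big[\frac{1}{1-4\kappa^2\xi^2}-\kappa+o(1)\Big]de^{-2\kappa d}.
$$

By Eq. (19) the bracket is positive for large $d$. This proves Eq. (17).

**Box potential.** *For $N\ge2$ atoms in a hard-wall box of length $L$, and any $\xi\ge0$, the ground state energy $E_N^L(\lambda)$ is strictly increasing on $0\le\lambda\le\infty$.*

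In a box, nonnegative minimizers exist by compactness. Suppose that $E_N^L(\lambda_1)=E_N^L(\lambda_2)$ with $\lambda_1<\lambda_2$. A minimizer at $\lambda_2$ must then vanish on $\Gamma$ and also minimize at $\lambda_1$. The contact term drops out of its Euler-Lagrange equation at $\lambda_1$. Its symmetric extension is thus a nonnegative solution of a Schrödinger equation with a bounded potential on the whole cube. By the strong maximum principle it is strictly positive in the interior, which contradicts its vanishing on $\Gamma$.

The TG energy is therefore approached from below and never reached, just as in a static trap.

This also bears on the criterion used in Ref. [4], which locates the transition where the energy computed in the box meets the free-space value $E_{\rm pin}$. Such a meeting is possible, because the walls raise the energy. However, $E_N^L(\lambda)$ decreases to $E_N(\lambda)<E_{\rm pin}$ as $L\to\infty$. Any crossing of the exact energies thus moves to infinite $g$ or disappears.

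The energies involved are very small. The threshold reported for $N=2$ and $g_m=2g_c$ is $\lambda\approx6.2$, where $b$ is about $0.5\%$ of $|E_{\rm pin}|$. Since Eq. (5) is asymptotic, this figure only indicates the accuracy that a simulation would need.

**Large particle numbers.** *For $\xi=0$ and fixed $\lambda$,*

$$
\lim_{N\to\infty}\frac{E_N}{N^3}=-\frac{(1-\lambda)^2}{3}\quad(0\le\lambda\le1),\qquad-\infty<\lim_{N\to\infty}\frac{E_N}{N}<-\frac13\quad(1<\lambda<\infty). \tag{20}
$$

Here we regard $\Phi$ as a normalized symmetric function on $\mathbb R^N$. After minimizing over $V$, its energy is $T+2\lambda P-2\int\rho^2$, where $T=\|\nabla\Phi\|^2$ and $P=\langle\sum_{k\ne l}\delta(x_k-x_l)\rangle$. The key estimate is that, for every integer $M\ge1$,

$$
P\ge\Big(1-\frac1M\Big)\int\rho^2-9M\sqrt{NT}. \tag{21}
$$

Its proof is a cell argument in the spirit of Refs. [21,22], arranged so that the coefficient of $\int\rho^2$ tends to one.

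Cut the line into $\lceil N/M\rceil$ intervals, each carrying mass $M$, except that the last may carry less. Let $Y$ be a finite cell of length $\ell$, and let $T_Y$ and $P_Y$ be the parts of $T$ and $P$ located in it. For $p\in Y$ and $u\in H^1(Y)$,

$$
\Big|u(p)^2-\frac1\ell\int_Yu^2\Big|\le2\int_Y|uu'| . \tag{22}
$$

Apply this to $\Phi$ as a function of $x_k$, integrate over the other variables and sum over $k$. This gives $\rho\le M/\ell+2\sqrt{MT_Y}$ on $Y$, so

$$
\int_Y\rho^2\le\frac{M^2}{\ell}+2M^{3/2}\sqrt{T_Y}.
$$

Next apply Eq. (22) with $p$ at the positions of the other atoms in $Y$, keeping at most $2M$ of them. If $n$ is the number of atoms in $Y$, we find

$$
P_Y\ge\frac1\ell\big\langle n\min(n-1,2M)\big\rangle-4M^{3/2}\sqrt{T_Y}.
$$

Now $n\min(n-1,2M)\ge(2M-1)n-M^2$ and $\langle n\rangle=M$, so the expectation is at least $M(M-1)$. Combining the last two bounds gives

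$$
P_Y\ge\Big(1-\frac1M\Big)\int_Y\rho^2-6M^{3/2}\sqrt{T_Y}.
$$

This also holds on infinite cells, where $\rho\le2\sqrt{MT_Y}$. For $M\le N$ there are at most $2N/M$ cells, and the Cauchy-Schwarz inequality yields Eq. (21). For $M>N$, Eq. (21) follows directly from $\int\rho^2\le2N^{3/2}\sqrt T$.

For $\lambda>1$, choose $M=\lceil\lambda/(\lambda-1)\rceil$. The energy is then at least

$$
T-18\lambda M\sqrt{NT}\ge-81\lambda^2M^2N .
$$

By subadditivity, $E_N/N$ converges to its infimum, which is at most $E_2/2<-1/3$.

For $\lambda\le1$, fact 1 and $\|(\sqrt\rho)'\|^2\le T$ give $\int\rho^2\le N^{3/2}\sqrt{T/3}$. Inserting Eq. (21) and minimizing over $T$, we obtain

$$
E_N\ge-\frac{N^3}{3}\Big(1-\lambda+\frac\lambda M+\frac{9\sqrt3\,\lambda M}{N}\Big)^2 .
$$

The product ansatz of Ref. [4] gives $E_N\le-\frac N3[N-\lambda(N-1)]^2$. With $M=\lceil\sqrt N\rceil$ the two bounds agree to order $N^3$, which proves Eq. (20).

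The line $g_m^2=g_cg$ is therefore exact for large $N$, as anticipated in Ref. [4]. It marks the onset of collapse, however, and the state on its repulsive side is still bound.

## 5 Conclusion

We have shown that bosons immersed into a one-dimensional mean-field condensate fermionize without unbinding. In the Thomas-Fermi regime, neighboring hard-core atoms repel with an energy $8e^{-2d}$. Any finite $g$ adds an exchange attraction proportional to $de^{-2d}$, which always prevails at large distance. The result is a chain whose spacing grows linearly with $g$ and whose binding energy, Eq. (5), has an essential singularity at $1/g=0$. A finite healing length binds the atoms even at that point. In a box, the energy never becomes independent of $g$.

Several questions remain open. The error bound in Eq. (5) is not uniform in $N$, and we have established the existence and shape of the unconfined ground state only for large $\lambda$ and $\xi=0$. Our results do not exclude transitions between different bound states at intermediate $\lambda$, such as one between a uniform liquid and a crystal at large $N$. Finally, the model neglects quantum fluctuations of the condensate, and it would be interesting to learn how they affect such weak bonds.
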